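\documentclass[fleqn,twoside]{article}
\usepackage{espcrc2}

\title{The Weak Phase $\alpha$ without Branching Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\def \bea{\begin{eqnarray}}
\def \eea{\end{eqnarray}}
\def \beq{\begin{equation}}
\def \eeq{\end{equation}}
\def \nn{\nonumber}
\def \s{\sqrt{2}}

\begin{abstract}
Interference of longitudinal and transverse amplitudes in
$B\to\rho^+\rho^-,~\rho^+\rho^0,~\rho^0\rho^0$ is shown to fix both isospin
triangles, including their orientations, with no input from branching ratios.
The resulting formula for $\alpha$ responds linearly to errors even for flat
triangles. Its only ambiguity, $\alpha\to\pi/2-\alpha$, is lifted by the sign
of one helicity asymmetry. Helicity-independent isospin breaking and $\rho$
width effects cancel exactly. A second formula, which uses the time dependence
of $B^0\to\rho^0\rho^0$, is also free of first order isospin breaking in tree
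amplitudes.
\vspace{1pc}
\end{abstract}

\maketitle

\section{INTRODUCTION}

The isospin method for the weak phase $\alpha$, proposed in 1990, draws two
triangles whose sides are square roots of decay rates~\cite{GL}. When Gronau
reviewed the subject fifteen years later~\cite{G05}, the best single result,
$\alpha=(96\pm13)^\circ$, came from longitudinally polarized $B\to\rho\rho$.
Most of its error was due to a bound~\cite{Charles,GLSS} on the penguin shift,
$|\theta|<11^\circ$. The review named isospin breaking and the $\rho$ width as
effects still to be controlled. The same decays now give
$\alpha=(92.6^{+4.5}_{-4.7})^\circ$, together with a second
solution~\cite{BelleII}.

Several refinements have been developed for larger data samples. The $I=1$
amplitude allowed by the $\rho$ width may be fitted~\cite{FLNQ} or reduced by
narrowing the mass bands~\cite{GR}, and isospin breaking has been
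estimated~\cite{GZ,CDDN}. Dalseno has shown that interference with $a_1\pi$ can
remove the second solution~\cite{Da18}, and that two ratios of branching
fractions can replace the three absolute values~\cite{Da21}. He left open
whether working with ratios also reduces isospin breaking. All these methods
compare rates for final states with zero, one and two neutral pions, coming
from two different $B$ mesons.

We show that this comparison is unnecessary. Atwood and Soni~\cite{AS}
recognized that interference among helicity amplitudes can fix relative phases
of isospin-related $B\to VV$ decays. In $B\to\rho\rho$ it fixes the relative
normalizations too, so that $\alpha$ follows from the shapes of angular
distributions. Any effect which merely rescales a decay mode then drops out.
To our knowledge the resulting formulae, Eqs.~(\ref{main}), (\ref{lin}) and
(\ref{quad}), are new.

Section 2 derives $\alpha$ and settles its discrete ambiguities. Isospin
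breaking and the $\rho$ width are treated in Section 3, statistical
sensitivity in Section 4, and Section 5 concludes.

\section{THE PHASE $\alpha$ IN $B\to\rho\rho$}

\subsection{Triangles from rates}

Let $A^{ij}_h$, $h=0,\pm$, be the helicity amplitudes for $B\to\rho^i\rho^j$,
and let $\bar A^{ij}_h$ be those for $\bar B$ decays multiplied by
$e^{-2i\beta}$. As usual, we suppose that $\rho\rho$ has been separated from
other four-pion states, and we neglect $\Delta\Gamma$ and CP violation in
mixing. For exact isospin and zero width~\cite{GL,FLNQ},
\beq\label{tri}
A^{+-}_h/\s+A^{00}_h=A^{+0}_h,
\eeq
and likewise for $\bar A$. An amplitude with the weak phase of the tree obeys
$\bar A_{-h}=e^{2i\alpha}A_h$. We require this only of the longitudinal
charged amplitude,
\beq\label{ref}
\bar A^{+0}_0=e^{2i\alpha}A^{+0}_0 .
\eeq
The known electroweak penguin correction~\cite{EWP}, $-(1.7\pm0.3)^\circ$
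in~\cite{G05}, is to be added to the phase defined by (\ref{ref}). Transverse
amplitudes contain in addition an enhanced photon penguin~\cite{BRY}. It has
$\Delta I\le3/2$, preserves (\ref{tri}), and need not be neglected.

In terms of
\beq
\lambda_{ij}\equiv\frac{\bar A^{ij}_0}{A^{ij}_0},\qquad
z\equiv\frac{A^{+-}_0}{\s A^{+0}_0},
\eeq
and the corresponding $\bar z$, Eq.~(\ref{ref}) reads
\beq\label{alpha}
e^{2i\alpha}=\lambda_{+-}\,z/\bar z .
\eeq
The penguin shift is
$\theta\equiv\alpha_{\rm eff}-\alpha=\frac12\arg(\bar z/z)$, where
$2\alpha_{\rm eff}=\arg\lambda_{+-}$.

Rates supply the sides $a=|z|$ and $b=|1-z|$ of a triangle of unit base. For
$\rho^+\rho^-$, $\rho^+\rho^0$ and $\rho^0\rho^0$ the branching ratios are
$27.7\pm1.9$, $24.0\pm1.9$ and $0.96\pm0.15$ in units of $10^{-6}$, and the
longitudinal fractions are $f_L=0.99$, $0.95$ and $0.71$~\cite{PDG}. With a
lifetime ratio of 1.076 one has $a=0.80\pm0.04$ and $b=0.18\pm0.02$ for CP
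averages. The triangles are flat within errors.

This is the configuration in which lengths measure angles worst. The law of
cosines gives
\beq
1-\cos(\arg z)=\frac{(a+b-1)(1+b-a)}{2a}.
\eeq
If the $\rho^+\rho^0$ rate is overestimated by a factor $1+\epsilon$, a
triangle with $a+b=\sqrt{1+\epsilon}$ appears flat. Two such triangles opening
in opposite directions hide a shift
\beq\label{sqrt}
|\theta|\simeq\sqrt{\epsilon\,b/a}.
\eeq
An $I=1$ amplitude of natural size gives $\epsilon=0.037$ for mass bands of
width $4\Gamma_\rho$. Bands of width $\Gamma_\rho$ keep $35\%$ of these events
and give $\epsilon=0.005$~\cite{GR}. The corresponding shifts are $5.2^\circ$
and $1.9^\circ$. A precise value of the asymmetry $S_{00}$, first measured
in~\cite{Ba00}, would restore a linear response and reduce eight solutions to
two. The construction would still depend on a ratio of rates.

\subsection{Polarization ratios}

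Let $\vartheta_{1,2}$ be the helicity angles and $\phi$ the angle between the
decay planes. The decay amplitude is $M=\sum_hA_h\chi_h$, with~\cite{DQSTL}
\bea
\chi_0&=&\cos\vartheta_1\cos\vartheta_2,\nn\\
\chi_\pm&=&{\textstyle\frac12}\sin\vartheta_1\sin\vartheta_2\,e^{\pm i\phi},
\eea
and $\bar M=\sum_h\bar A_h\chi_h$. For each mode define
\beq
r_\pm\equiv\frac{A_\pm}{A_0},\quad u\equiv r_++r_-^*,\quad w\equiv r_+r_-^* .
\eeq
The angular distribution is
\bea\label{dist}
|M/A_0|^2&=&\chi_0^2+(|r_+|^2+|r_-|^2)|\chi_+|^2\nn\\
&&+\,2\,{\rm Re}\,(u\,\chi_0\chi_++w\,\chi_+^2).
\eea
The angular functions are linearly independent, so the shape determines $u$
and $w$. Then $r_+$ and $r_-^*$ are the two roots of
\beq\label{roots}
X^2-uX+w=0 .
\eeq
A single distribution does not tell which root is which. We return to this in
Section 2.4.

An initial $B^0$ or $\bar B^0$ decays at a rate proportional to
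$e^{-\Gamma t}$ times
\bea\label{time}
&&|M|^2+|\bar M|^2\pm(|M|^2-|\bar M|^2)\cos\Delta mt\nn\\
&&\mp\,2\,{\rm Im}(M^*\bar M)\sin\Delta mt .
\eea
Flavor tagging separates $|M|^2$ from $|\bar M|^2$, and at the $\Upsilon(4S)$
it does so even after integration over time. The last term is needed, for now,
only in $\rho^+\rho^-$.

\subsection{Triangles from polarizations}

Whenever the longitudinal amplitudes are nonzero and the denominators below do
not vanish,
\beq\label{main}
e^{2i\alpha}=\lambda_{+-}\,
\frac{r^{+0}_+-r^{00}_+}{r^{+-}_+-r^{00}_+}\;
\frac{\bar r^{+-}_--\bar r^{00}_-}{\bar r^{+0}_--\bar r^{00}_-}.
\eeq
This holds for penguin amplitudes of any size and any strong phases, and
contains no branching ratio.

To prove it, divide (\ref{tri}) by $A^{+0}_0$. The case $h=0$ gives
$A^{00}_0/A^{+0}_0=1-z$, and the cases $h=\pm$ become
\beq\label{line}
r^{+0}_h=z\,r^{+-}_h+(1-z)\,r^{00}_h .
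\eeq
Solving for $z$ with $h=+$, for $\bar z$ with $h=-$, and using (\ref{alpha})
gives (\ref{main}). Either helicity could be used in either factor. We chose
those favored by the $V-A$ interaction, which implies $|A_+|\gg|A_-|$ and
$|\bar A_-|\gg|\bar A_+|$~\cite{hier}. Eq.~(\ref{line}) says that the three
numbers $r^{ij}_h$ are the vertices of a triangle similar to the isospin
triangle, with the same orientation.

In practice the charged mode is best used through $u$, which is linear in its
small transverse amplitudes. Put
\beq
d_h\equiv r^{00}_h-r^{+-}_h,\qquad \Delta u\equiv u^{+0}-u^{+-}.
\eeq
Adding (\ref{line}) for $h=+$ to its complex conjugate for $h=-$, one finds
\beq\label{du}
\Delta u=(1-z)\,d_++(1-z)^*d_-^* .
\eeq
This equation and its conjugate give
\beq\label{lin}
z=1-\frac{\Delta u\,d_+^*-\Delta u^*d_-^*}{|d_+|^2-|d_-|^2},
\eeq
and the same formula with bars gives $\bar z$.

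The stability of (\ref{lin}) is governed by
\beq
D\equiv\big||d_+|-|d_-|\big| ,
\eeq
because $|\xi d_++\xi^*d_-^*|\ge D|\xi|$ for every complex $\xi$. Subtracting
(\ref{du}) for the true quantities from (\ref{du}) for the measured ones
yields
\beq\label{stab}
|\delta z|\le\frac{|\delta\Delta u|+|1-z|\,(|\delta d_+|+|\delta d_-|)}{D},
\eeq
with $D$ evaluated for the measured $d_h$. By (\ref{alpha}), for
$|\delta z|<|z|$ and $|\delta\bar z|<|\bar z|$,
\beq\label{dal}
2|\delta\theta|\le\arcsin|\delta z/z|+\arcsin|\delta\bar z/\bar z| .
\eeq
These bounds are linear for small errors, whether or not the triangles are
flat.

The data indicate that $d$ is sizable. Ignoring CP asymmetries in $f_L$, the
length $(|r_+|^2+|r_-|^2)^{1/2}=(1/f_L-1)^{1/2}$ is 0.64 for $\rho^0\rho^0$
and 0.23 for $\rho^+\rho^0$. For $\rho^+\rho^-$ it is 0.10, or 0.29 with the
value $f_L=0.921$ of~\cite{BelleII}. If one helicity dominates, these central
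values imply $D\ge0.35$. Our numerical illustrations of systematic errors use
this lowest value, with $|z|=0.80$, for both $B$ and $\bar B$.

\subsection{Discrete ambiguities}

Suppose that

\smallskip\noindent
(i) all longitudinal amplitudes are nonzero;

\noindent
(ii) $|d_+|\ne|d_-|$ and $|\bar d_+|\ne|\bar d_-|$;

\noindent
(iii) $|r^{+-}_+|-|r^{+-}_-|$ and $|\bar r^{+-}_+|-|\bar r^{+-}_-|$ are
nonzero and have opposite signs.

\smallskip\noindent
Given the measured polarizations, these conditions are much weaker than the
$V-A$ hierarchy. Take as data the shapes of the four flavor-tagged
distributions for $\rho^\pm\rho^0$ and $\rho^0\rho^0$, and the shape of
(\ref{time}) for $\rho^+\rho^-$. Then {\it every set of amplitudes which obeys
(\ref{tri}), (\ref{ref}) and reproduces these data gives either $\alpha$ or
$\pi/2-\alpha$, modulo $\pi$.}

For the proof, write $A=(A_0,A_+,A_-)$ and $A^\sharp=(A_0^*,A_-^*,A_+^*)$. The
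vector $A^\sharp$ belongs to $M^*$, and $\sharp$ exchanges the two roots of
(\ref{roots}). A distribution thus fixes $A$ up to a factor and up to
$\sharp$. The mirror transformation
\beq\label{mirror}
A\to A^\sharp,\qquad \bar A\to-\bar A^\sharp,
\eeq
applied to all modes, preserves (\ref{tri}), (\ref{dist}) and (\ref{time}),
and sends $\alpha$ to $\pi/2-\alpha$. We must show that there is no other
freedom.

The first step ties together the three $B$ decays. Since $d\ne0$, the vectors
$A^{+-}$ and $A^{00}$ span a plane $\Pi$, and by (\ref{tri}) any two of the
three vectors span it. The elements of $\Pi$ with no longitudinal component
are the multiples of $(0,d_+,d_-)$. If $\Pi$ were invariant under $\sharp$,
this vector would be proportional to $(0,d_-^*,d_+^*)$, contrary to (ii).

Now take a trial solution. After applying $\sharp$ to all three of its $B$
vectors if necessary, at least two are proportional to the true ones. By
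(\ref{tri}) the third lies in $\Pi$. If it were proportional to $A^\sharp$
but not to the true vector $A$, then $A$ and $A^\sharp$ would span $\Pi$,
which would be invariant. Hence the three $B$ vectors can only be conjugated
together. The same holds for the three $\bar B$ vectors.

The second step ties $B$ to $\bar B$ through $\rho^+\rho^-$, and makes precise
the twofold ambiguity noted in~\cite{LSS}. The amplitudes $M$ and $\bar M$ are
linear forms in the real variables $\chi_0$, ${\rm Re}\,\chi_+$,
${\rm Im}\,\chi_+$, whose range contains an open set. Up to a common
normalization, the data give the polynomials $|M|^2$, $|\bar M|^2$ and
${\rm Im}(M^*\bar M)$. They therefore give the square of the polynomial
${\rm Re}(M^*\bar M)$, which fixes it up to one overall sign.

Since (\ref{mirror}) reverses that sign, we may assume that a trial pair
$M',\bar M'$ has the true value of $M^*\bar M$. Division by $|M|^2$ gives
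$M'\bar M=M\bar M'$. By (iii) the forms $M$ and $\bar M$ are not proportional,
so unique factorization forces $(M',\bar M')=c\,(M,\bar M)$. Thus
$\lambda_{+-}$, $r^{+-}$ and $\bar r^{+-}$ take their true values. Again by
(iii), neither $A^{+-}$ nor $\bar A^{+-}$ is proportional to its own
conjugate. The first step then fixes all the remaining ratios, and
(\ref{lin}) and (\ref{alpha}) give the true $\alpha$. This completes the
proof.

The transformation (\ref{mirror}) exchanges $|A_+|$ and $|A_-|$. The mirror
solution is therefore excluded by the single inequality $|A_+|>|A_-|$ in the
tree-dominated decay $B^0\to\rho^+\rho^-$. No assumption about the size or
strong phase of the penguin is involved, and no CKM fit.

\section{CORRECTIONS TO $\alpha$}

\subsection{Isospin breaking}

Any violation of (\ref{tri}) can be written as
\bea\label{broken}
A^{+0}_h&=&c_1A^{+-}_h/\s+c_2A^{00}_h+V_h,\nn\\
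\bar A^{+0}_h&=&c_1\bar A^{+-}_h/\s+c_2\bar A^{00}_h+\bar V_h,
\eea
where the nonzero complex constants $c_{1,2}$ may be chosen to make $V$ and
$\bar V$ small. From now on $z$ stands for $c_1A^{+-}_0/(\s A^{+0}_0)$, and
similarly $\bar z$. Eq.~(\ref{alpha}) is unchanged because $c_1$ cancels. We
continue to assume (\ref{ref}).

\medskip\noindent
{\it 3.1.1 Helicity-independent terms}

For $V=\bar V=0$ the derivation of (\ref{line}) goes through unaltered, with
$1-z=c_2A^{00}_0/A^{+0}_0$. Hence {\it Eqs.~(\ref{main}) and (\ref{lin}) are
exact for arbitrary $c_1$ and $c_2$.} This covers unequal $\rho^+\pi\pi$ and
$\rho^0\pi\pi$ couplings, and radiative corrections insofar as they multiply a
mode by a constant. Lifetimes, production fractions and overall efficiencies
never enter.

\medskip\noindent
{\it 3.1.2 General terms}

For nonzero $V$ the right-hand side of (\ref{line}) acquires the term
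\beq
v_h=(V_h-r^{00}_hV_0)/A^{+0}_0 .
\eeq
It adds $v_++v_-^*$ to (\ref{du}), so that
\beq\label{vb}
|\delta z|\le(|v_+|+|v_-|)/D .
\eeq
As an example, let $V$ have the weak phase of the tree, with
$|V_h|\le0.01|A^{+0}_h|$. Its longitudinal part is absorbed by choosing
$c_1=c_2=(1-V_0/A^{+0}_0)^{-1}$, which leaves $|v_h|$ at most about
$0.02|r^{+0}_h|$. With one dominant helicity, (\ref{dal}) gives
$|\delta\theta|<1^\circ$. The same violation allows $3.8^\circ$ in
(\ref{sqrt}).

\medskip\noindent
{\it 3.1.3 Eliminating tree terms}

The error just found can be removed if (\ref{time}) is measured also for
$\rho^0\rho^0$. Let $V$ have the weak phase of the tree,
$\bar V_{-h}=e^{2i\alpha}V_h$, but any size and any helicity dependence. Then
$x=e^{2i\alpha}$ solves the quadratic equation
\bea\label{quad}
&&(\lambda_{00}-x)\left[\lambda_{+-}\bar r^{+-}_--x(r^{+-}_++\kappa)\right]
\nn\\
&&=(\lambda_{+-}-x)\left[\lambda_{00}\bar r^{00}_--x\,r^{00}_+\right],
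\eea
where
\beq
\kappa\equiv(\bar r^{+0}_--r^{+0}_+)/z .
\eeq
For $\pi\pi$ it is known that $S_{00}$ allows one to compare the penguin
amplitudes of the two neutral modes, and to accommodate a tree-like
$\Delta I=5/2$ term~\cite{Charles,five}. That comparison uses a ratio of rates
and so depends on $c_1/c_2$. Eq.~(\ref{quad}) compares the polarizations of
the two penguin amplitudes instead.

To prove (\ref{quad}), subtract $x$ times the first line of (\ref{broken})
from the second line with $h$ reversed. The terms $V$ cancel. With
$y=c_2A^{00}_0/A^{+0}_0$ and
$p^{ij}=\lambda_{ij}\bar r^{ij}_--x\,r^{ij}_+$, the cases $h=0$ and $h=+$ read
\bea
z(\lambda_{+-}-x)+y(\lambda_{00}-x)&=&0,\nn\\
z(p^{+-}-x\kappa)+y\,p^{00}&=&0 .
\eea
Since $z\ne0$ the determinant vanishes, which is (\ref{quad}).

All quantities in (\ref{quad}) are measured directly, except for $z$ in
$\kappa$, which is taken from (\ref{lin}). The numerator of $\kappa$ is a CP
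asymmetry of the $I=2$ final state. It vanishes unless there are penguin
amplitudes of electromagnetic or isospin-violating origin. The coefficient of
$x^2$ in (\ref{quad}) is $\kappa-d_+$, and the second root is
\beq
x'=\frac{\lambda_{+-}\lambda_{00}\,\bar d_-}{x\,(d_+-\kappa)} .
\eeq
For distinct roots, differentiation with respect to $\kappa$ gives, to first
order in $\delta z$,
\beq
\frac{\delta x}{x}=\kappa\,\frac{\delta z}{z}\,
\frac{\lambda_{00}-x}{(d_+-\kappa)(x-x')} .
\eeq
Thus $V$ has no effect when $\kappa=0$. Otherwise it enters through
$\kappa\,\delta z$, a product of two isospin breaking quantities. Well
separated roots are distinguished by (\ref{main}).

The two roots merge when all penguin amplitudes vanish, so (\ref{quad}) is
useful only if they are appreciable in $\rho^0\rho^0$. In that limit, however,
it is not needed. The $\bar B$ data are then the CP image of the $B$ data,
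(\ref{lin}) returns $\bar z=z$, and $V$ cancels in (\ref{alpha}).

\subsection{The $\rho$ width}

The amplitudes now depend on the dipion masses $m_1,m_2$. Their symmetric
parts obey (\ref{tri}) and (\ref{ref}), while their antisymmetric parts have
$I=1$~\cite{FLNQ}. We integrate over a region symmetric in the two masses, and
write $\langle f,g\rangle$ for the phase space integral of $f^*g$.

\medskip\noindent
{\it 3.2.1 Helicity-independent line shapes}

Suppose that the amplitudes of each mode are $L_{ij}(m_1,m_2)A^{ij}_h$, with
constants $A^{ij}_h$ as in Section 3.1.1 and arbitrary complex functions
$L_{ij}$. The CP-conjugate mode has the same function, with its arguments
exchanged for $\rho^+\rho^-$. This allows unequal masses and widths of
$\rho^+$ and $\rho^0$, any $I=1$ fraction in $\rho^+\rho^0$, and an $I=1$
fraction $f_1$ in $\rho^+\rho^-$. For $f_1<1/2$, {\it the extracted phase
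$\alpha$ is unchanged.}

Indeed, $L_{ij}$ cancels from (\ref{dist}) and from $|\lambda_{+-}|$. The last
term of (\ref{time}) for $\rho^+\rho^-$ is multiplied by
\beq
\frac{\langle L_s+L_a,L_s-L_a\rangle}{\langle L,L\rangle}=1-2f_1,
\eeq
where $L_s$ and $L_a$ are the symmetric and antisymmetric parts of $L_{+-}$.
It remains to see that this term measures the whole complex number
$(1-2f_1)\lambda_{+-}$, and hence $\arg\lambda_{+-}$.

Let $N=M/A_0$ and $\bar N=\bar M/\bar A_0$, which are known once the roots of
(\ref{roots}) are assigned by helicity. The term is proportional to
${\rm Im}[(1-2f_1)\lambda_{+-}N^*\bar N]$. If
${\rm Im}(\xi N^*\bar N)$ vanished identically for some $\xi\ne0$, the
coefficient of $\chi_0^2$ would make $\xi$ real, so that
$N^*\bar N=N\bar N^*$. Unique factorization would give $N=\bar N$ or $N=N^*$,
both excluded by (iii). The cancellation does require the interference terms:
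using $S_{+-}$ alone leaves the dilution $1-2f_1$, as in the conventional
analysis.

\medskip\noindent
{\it 3.2.2 General line shapes}

Let $F_h(m_1,m_2)$ be the amplitudes of a mode, and let $\ell$ be a normalized
symmetric line shape common to all modes. The projections
$A_h=\langle\ell,F_h\rangle$ contain no $I=1$ part, so they obey (\ref{tri})
and (\ref{ref}) exactly in the isospin limit. Write
\beq
F_0=A_0\ell+g_0,\qquad F_\pm=r_\pm F_0+g_\pm .
\eeq
All three $g_h$ are orthogonal to $\ell$, and $g_\pm$ describe the dependence
of the line shape on helicity. Integrating $|M|^2$ over the masses shifts $u$
and $w$ by
\bea\label{width}
\|F_0\|^2\delta u&=&\langle g_0,g_+\rangle+\langle g_-,g_0\rangle,\\
\|F_0\|^2\delta w&=&r_-^*\langle g_0,g_+\rangle+r_+\langle g_-,g_0\rangle\nn\\
&&+\,\langle g_-,g_+\rangle .\nn
\eea
By orthogonality, corrections to the last term of (\ref{time}) are also
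bilinear in the remainders. With $\eta_h=\|g_h\|/\|F_0\|$, the Schwarz
inequality gives
\beq
|\delta u|\le\eta_0(\eta_++\eta_-),
\eeq
which may be inserted in (\ref{stab}).

For comparison with (\ref{sqrt}), consider the same contamination of
$\rho^+\rho^0$, namely $\eta_0^2\simeq\epsilon$, with the dimensional estimate
$\eta_\pm\simeq\eta_0|r_\pm|$. The worst-case shifts are $1.7^\circ$ and
$0.2^\circ$ for the wide and narrow bands, in place of $5.2^\circ$ and
$1.9^\circ$. If the two charged distributions are CP images of each other,
then $\kappa=0$ for any mass dependence, and this shift is absent from
(\ref{quad}).

\section{STATISTICAL SENSITIVITY}

The quantity $u$ is a simple moment. Define
\beq
W={\rm sgn}(\chi_0)\,\sin\vartheta_1\sin\vartheta_2\,e^{-i\phi}.
\eeq
The normalized density in $\cos\vartheta_1,\cos\vartheta_2,\phi$ is
$9f_L/8\pi$ times (\ref{dist}). Integration gives the averages
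\beq
\langle W\rangle=\frac{9}{32}f_Lu,\quad
\langle|W|^2\rangle=\frac{4}{25}(4-3f_L).
\eeq
For $f_L\to1$ one also has $\langle W^2\rangle\to0$. A sample of $n$ decays of
known flavor then measures each real component of $u$ with variance
$\frac12(32/9)^2(4/25)/n=1.01/n$.

To see the size of the signal, take $d_-=\bar d_+=0$ and $d_+=\bar d_-=d$. For
small $\theta$, Eq.~(\ref{lin}) gives
\beq
\theta\simeq{\rm Im}\,\frac{\Delta u-\Delta\bar u^*}{2zd}.
\eeq
When $zd$ is real, the numerator contributes
${\rm Im}(\Delta u+\Delta\bar u)$. The penguin shift is then proportional to
the difference between the CP-violating triple products~\cite{Val} in
$\rho^+\rho^0$ and $\rho^+\rho^-$. With $n_{+-}$ and $n_{+0}$ decays, divided
equally between $B$ and $\bar B$, these moments contribute
\beq
\sigma_\theta\simeq\frac{1}{|zd|}\sqrt{\frac{1}{n_{+-}}+\frac{1}{n_{+0}}}\;.
\eeq
This is $0.8^\circ$ for $|zd|=0.5$ and $n_{+-}=n_{+0}=4\times10^4$. The figure
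is an idealized one. It omits tagging and mixing dilution, backgrounds,
angular acceptance, and the errors on $d$ and $\lambda_{+-}$.

\section{CONCLUSIONS}

The shapes of the $B\to\rho\rho$ angular distributions determine $\alpha$
without branching ratios, and uniquely modulo $\pi$ once one helicity sign is
given. The isospin bound on $\theta$ is replaced by an equality whose errors
stay linear for flat triangles. Helicity-independent isospin breaking and line
shapes cancel exactly. With the time dependence of $\rho^0\rho^0$, first order
isospin breaking in tree amplitudes cancels too. Measured rates, compared with
$|z|$ and $|1-z|$, become tests of the corrections which the conventional
analysis has to estimate.

Two theoretical errors remain. One comes from helicity-dependent line shapes,
Eq.~(\ref{width}). The other comes from isospin-violating penguin amplitudes
not absorbed in $c_{1,2}$, such as those induced by $\rho$-$\omega$ mixing.
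Their effect on (\ref{ref}) is shared with the conventional analysis.

We do not quote a new value of $\alpha$, because the flavor-tagged
distributions in $\phi$ have not, to our knowledge, been published. Whether
the method is also statistically superior to one based on $S_{00}$ depends on
$d$ and on detector performance. A first step would be to measure
$\langle W\rangle$ in the existing $\rho^+\rho^-$ and $\rho^\pm\rho^0$
samples.

\end{document}
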